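\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{endo}[theorem]{Endomorphism-theorem}
\newtheorem{struc}[theorem]{Structure-theorem}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\MM}{\mathbb M}
\newcommand{\DD}{\mathbf D}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\pr}{pr}

\renewcommand{\contentsname}{Table of Contents}

\begin{document}

\title{Wall-crossing functors and Whittaker coinvariants}
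\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs of Soergel's Endomorphism-theorem and Structure-theorem for all integral blocks of the category $\OO$, regular or singular. A central element acts on the Whittaker coinvariants of a Verma module tensored with a finite-dimensional module by a triangular polynomial matrix. The Endomorphism-theorem follows by looking at the lowest term of this matrix. We also recover, without $\mathcal D$-modules, the results of Beilinson and Ginzburg on translation out of a wall and back.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the action of the center $Z$ of the enveloping algebra of a complex semisimple Lie algebra $\g$ on tensor products with finite-dimensional modules.

Every integral block of the category $\OO$ contains a distinguished projective module $P$, obtained by translating the most singular Verma module out of all the walls. Soergel \cite{S} proved two theorems about it. The Endomorphism-theorem describes $\End P$ in terms of the coinvariant algebra of the Weyl group. The Structure-theorem says that $\Hom(P,-)$ is bijective on morphisms out of an injective module or into a projective one. These are the principal goals of the paper of Beilinson and Ginzburg, where they appear as \cite[Theorems 4.3 and 4.5]{BG}.

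Several proofs of the Endomorphism-theorem are known. Soergel's uses a deformation of the projective modules. Fiebig \cite{Fi} and Losev \cite{Lo} deform the category and reduce to generic and subgeneric blocks. Beilinson and Ginzburg use the localization theorem. The shortest proof known to us is Bernstein's \cite{Be}. It computes the partial trace of a central element by means of Weyl's formula, and then determines the radical of the resulting bilinear form, which amounts to Poincar\'e duality for the coinvariant algebra.

The proof below needs no deformed category, no localization, no trace formula and no Poincar\'e duality. An element $z\in Z$ acts on the Whittaker coinvariants of $E\otimes M(x)$ by a triangular matrix, polynomial in the parameter $x$ of the Verma module. Applying a simple reflection to $x$ conjugates this matrix by a matrix which equals $1$ at $x=0$. Hence its lowest term, with entries taken in the coinvariant algebra, is invariant under the Weyl group. But that algebra has no invariants of positive degree. So if the matrix vanishes at $x=0$, it vanishes over the coinvariant algebra. One diagonal entry and a dimension count then give the theorem.

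We have not seen this argument elsewhere, but its ingredients have a history. Whittaker vectors in tensor products were studied by Kostant \cite{Ko2}, and Backelin \cite{Ba} related the Whittaker functor to $\Hom(P,-)$. The closest work is \cite{Lo}, which applies Whittaker coinvariants to deformed modules. Our matrix is a form of the finite Miura transform, cf.\ \cite[\S7]{Ka}. Interpolating the embeddings of Verma modules is the usual way to prove that the Harish-Chandra projection is Weyl group invariant, and it also underlies the dynamical Weyl group \cite{EV}. For the Structure-theorem we follow the strategy of K\"onig, Slung{\aa}rd and Xi \cite{KSX}, which is to find a two-step resolution by copies of $P$. We construct the resolution directly, without using the socles of Verma modules, BGG reciprocity or the classification of projective functors.

The paper is arranged as follows. In \S1 we list the textbook facts that we use. The argument just described occupies \S2, and Soergel's two theorems are proved in \S3. In \S4, on which \S3 does not depend, we pass from the category $\OO$ to arbitrary modules and obtain \cite[Propositions 3.5 and 3.1(i),(ii)]{BG}. The statements of \cite{BG} that are themselves about $\mathcal D$-modules are not considered here.

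\section{Translation functors and Verma modules}

Fix a triangular decomposition $\g=\n^-\oplus\h\oplus\n$. Let $W$ be the Weyl group, $w_0$ its longest element, and $\rho$ the half-sum of the positive roots. For a simple root $\alpha$, let $f_\alpha\in\n^-$ be the Chevalley generator and $s_\alpha$ the reflection. Put $U=U\g$ and $S=\C[\h^*]$.

We write $M(x)$ for the Verma module of highest weight $x-\rho$, $v_x$ for its generator, and $L(x)$ for its simple quotient. With this shift $W$ acts linearly. The Harish-Chandra isomorphism reads $Z=S^W$, and $z\in Z$ acts on $M(x)$ by $z(x)$. A weight $\lambda$ is \emph{dominant} if $\langle\lambda,\check\alpha\rangle\in\mathbb Z_{\ge0}$ for all simple $\alpha$. In the language of \cite{BG}, this means that $\lambda-\rho$ is integral and $\rho$-dominant. The stabilizer $W_\lambda$ of a dominant weight is generated by simple reflections.

The letters $E,F$ denote finite-dimensional $\g$-modules. We use the following facts; see \cite[1.4, 3.2, 3.6, 3.8]{Hu} for (a)--(c) and \cite{Ch} for (d).

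\begin{itemize}
\item[(a)] Let $e_1,\dots,e_d$ be a weight basis of $E$, with weights $\nu_1,\dots,\nu_d$, listed so that higher weights come first. Then $E\otimes M(x)$ is free over $U\n^-$ on the vectors $e_i\otimes v_x$. The subspaces $\bigoplus_{j\le i}U\n^-(e_j\otimes v_x)$ are $\g$-submodules, with successive quotients $M(x+\nu_i)$.

\item[(b)] If $\alpha$ is simple and $k=\langle x,\check\alpha\rangle\in\mathbb Z_{\ge0}$, then $v_{s_\alpha x}\mapsto f_\alpha^kv_x$ defines a morphism $M(s_\alpha x)\to M(x)$.

\item[(c)] If $\nu$ is dominant, then $F\otimes M(\nu)$ is projective in $\OO$. The category $\OO$ has an exact duality $\DD$ which fixes the simple modules and commutes with $F\otimes-$ and with the action of $Z$.

\item[(d)] Let $\mu$ be dominant, and let $J\subset S$ be the ideal generated by the $W_\mu$-invariants that vanish at $0$. Then $S$ is free over $S^{W_\mu}$, and the graded algebra $C=S/J$ is the regular representation of $W_\mu$. In particular, its only $W_\mu$-invariants are the constants.
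\end{itemize}

Let $\Mod_\lambda$ be the category of finitely generated $U$-modules killed by a power of the ideal $\{z\in Z\mid z(\lambda)=0\}$, and let $\OO_\lambda=\OO\cap\Mod_\lambda$. Write $\pr_\lambda$ for the projection to this generalized central character.

From now on $\lambda$ and $\mu$ are dominant weights with $W_\lambda\subset W_\mu$, and $J$ and $C$ are as in (d). Put
\[
n=|W_\mu/W_\lambda|=\dim C^{W_\lambda}.
\]
Let $E$ be the simple module with extreme weight $\lambda-\mu$. The translation functors
\[
\theta^+=\pr_\lambda(E\otimes-):\Mod_\mu\to\Mod_\lambda,\qquad
\theta^-=\pr_\mu(E^*\otimes-):\Mod_\lambda\to\Mod_\mu
\]
are exact and adjoint to each other on both sides.

Soergel's theorems need only the case $\mu=0$, in which the following standard lemma is obvious.

\begin{lemma}\label{weights}
If $\lambda'\in W\lambda$, $\mu'\in W\mu$, and $\lambda'-\mu'$ is a weight of $E$, then $(\lambda',\mu')=(w\lambda,w\mu)$ for some $w\in W$.
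\end{lemma}

\begin{proof}
Acting by $W$ and then by $W_\lambda$, we may assume that $\lambda'=\lambda$ and that $\langle\mu',\check\alpha\rangle\ge0$ for the simple roots $\alpha$ orthogonal to $\lambda$. The inequality $\|\lambda-\mu'\|\le\|\lambda-\mu\|$ gives $(\lambda,\mu-\mu')\le0$. Now $\mu-\mu'$ is a sum of simple roots, so these are all orthogonal to $\lambda$. For the remaining simple roots $\beta$ we get $\langle\mu',\check\beta\rangle\ge\langle\mu,\check\beta\rangle\ge0$. Thus $\mu'$ is dominant, and $\mu'=\mu$.
\end{proof}

Extreme weights have multiplicity one. So, by (a) and the lemma, $\theta^+M(w\mu)$ has a Verma flag with the $n$ factors $M(wy\lambda)$, $y\in W_\mu/W_\lambda$, and $\theta^-$ takes each factor to $M(w\mu)$. A Verma module has no self-extensions in $\OO$, whence
\begin{equation}
\theta^-\theta^+M(w\mu)\simeq M(w\mu)^{\oplus n}\qquad(w\in W).\tag{1.2}
\end{equation}
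By adjunction, $\dim\End_\g\theta^+M(\mu)=n$.

\section{The action of the center via Whittaker coinvariants}

The Whittaker coinvariants of a $\g$-module $N$ form the $Z$-module
\[
\overline N=N\Big/\sum_{\alpha\text{ simple}}(f_\alpha-1)N .
\]
The space $\sum_\alpha(f_\alpha-1)U\n^-$ is the kernel of the character of $U\n^-$ that sends every $f_\alpha$ to $1$. By (a), the map $e\mapsto e\otimes v_x$ therefore identifies $E$ with $\overline{E\otimes M(x)}$. Let $X_z(x)\in\End E$ be the operator by which $z\in Z$ acts on this space.

Since $f_\alpha$ is nilpotent on $E$, the operator $(1-f_\alpha)^t=\sum_j\binom tj(-f_\alpha)^j$ on $E$ is a polynomial in $t$.

\begin{lemma}\label{matrix}
\textup{(i)} The matrix of $X_z(x)$ in the basis $e_1,\dots,e_d$ is triangular, with diagonal entries $z(x+\nu_i)$. All its entries are polynomials in $x$.

\textup{(ii)} For every simple root $\alpha$ and every $x\in\h^*$,
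\[
X_z(x)\,(1-f_\alpha)^{\langle x,\check\alpha\rangle}
=(1-f_\alpha)^{\langle x,\check\alpha\rangle}\,X_z(s_\alpha x).
\]
\end{lemma}

\begin{proof}
Triangularity and the diagonal entries are read off from the flag in (a). In the coinvariants, the relation $(f_\alpha-1)(e\otimes m)\equiv0$ says that
\begin{equation}
e\otimes f_\alpha m\equiv(1-f_\alpha)e\otimes m.\tag{2.1.1}
\end{equation}
By the Poincar\'e--Birkhoff--Witt theorem, $z(e\otimes v_x)=\sum_jp_j(x)\,e'_j\otimes u_jv_x$, where $p_j\in S$, $e'_j\in E$ and $u_j\in U\n^-$ do not depend on $x$. By (2.1.1), the class of $e'_j\otimes u_jv_x$ in $E$ does not depend on $x$ either. This proves (i).

Suppose that $k=\langle x,\check\alpha\rangle\in\mathbb Z_{\ge0}$. Then (b) gives a morphism $E\otimes M(s_\alpha x)\to E\otimes M(x)$. It commutes with $z$, and by (2.1.1) it induces $(1-f_\alpha)^k$ on the coinvariants. So (ii) holds for such $x$. These $x$ are Zariski dense, and both sides of (ii) are polynomial.
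\end{proof}

\begin{proposition}\label{key}
If $z\in Z$ annihilates $E\otimes M(\mu)$, then the polynomial $x\mapsto z(\lambda+x)$ lies in $J$.
\end{proposition}

\begin{proof}
Let $Y\in\End E\otimes C$ be the reduction modulo $J$ of the polynomial matrix $x\mapsto X_z(\mu+x)$. Its constant term $X_z(\mu)$ is zero. Suppose that $Y\ne0$, and let $Y_k$, $k>0$, be its lowest nonzero homogeneous component.

Let $s_\alpha\in W_\mu$ be a simple reflection, acting on $\End E\otimes C$ through the second factor. Lemma \ref{matrix}(ii) at the point $\mu+x$ gives
\[
Y\,G=G\,s_\alpha(Y),\qquad
G=(1-f_\alpha)^{\langle x,\check\alpha\rangle}=1+(\text{terms of positive degree}).
\]
In degree $k$ this reads $Y_k=s_\alpha(Y_k)$. Thus the entries of $Y_k$ are $W_\mu$-invariants of positive degree in $C$, so they vanish by (d), a contradiction.

Hence $Y=0$. Its diagonal entry at the weight $\lambda-\mu$ is the class of $z(\lambda+x)$.
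\end{proof}

\begin{theorem}\label{main}
The action map $\pi:Z\to\End_\g\theta^+M(\mu)$ and the map
\[
\sigma:Z\to C^{W_\lambda},\qquad z\mapsto z(\lambda+x)\bmod J,
\]
are surjective and have the same kernel. They therefore induce a canonical algebra isomorphism $\End_\g\theta^+M(\mu)\simeq C^{W_\lambda}$.
\end{theorem}

\begin{proof}
Given $a\in S^{W_\lambda}$, choose $p\in S$ such that $p(\lambda+x)-a(x)$ vanishes to high order at $x=0$, and $p$ vanishes to high order at the other points of $W\lambda$. Then $\sigma$ takes $|W_\lambda|^{-1}\sum_{w\in W}w(p)$ to the class of $a$. So $\sigma$ is surjective.

Choose $z_0\in Z$ with $z_0(\lambda)\neq0$ which kills all primary components of $E\otimes M(\mu)$ other than $\theta^+M(\mu)$. If $\pi(z)=0$, then $z_0z$ kills $E\otimes M(\mu)$, so $\sigma(z_0z)=0$ by Proposition \ref{key}. Since $\sigma(z_0)$ has nonzero constant term, it is invertible. Thus $\Ker\pi\subset\Ker\sigma$, and
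\[
n=\dim Z/\Ker\sigma\le\dim Z/\Ker\pi\le\dim\End_\g\theta^+M(\mu)=n .
\]
Both inequalities are therefore equalities.
\end{proof}

\begin{example}
Let $\g=\mathfrak{sl}_2$, with $\h^*=\C$ and $\rho=1$. Take $\mu=0$ and $\lambda=1$, so that $E=\C^2$. For the generator $z=(h+1)^2+4fe$ of $Z$ we have
\[
X_z(x)=\begin{pmatrix}(x+1)^2&4\\0&(x-1)^2\end{pmatrix},\qquad
(1-f)^x=\begin{pmatrix}1&0\\-x&1\end{pmatrix}.
\]
Here $C=\C[x]/(x^2)$ and $\sigma(z)=1+2x$. The common kernel is generated by $(z-1)^2$.
\end{example}

\section{Applications to the category $\OO$}

In this section $\mu=0$. Thus $\lambda$ is an arbitrary dominant weight and $C$ is the coinvariant algebra of $W$. Let $P\in\OO_\lambda$ be the projective cover of $L(w_0\lambda)$.

Let $\mathcal T$ be the class of modules of the form $F\otimes M(0)$. It is stable under finite direct sums and under tensoring with finite-dimensional modules. The module $M(0)$ is simple, because $L(0)$ is the only simple object of $\OO_0$. So by (c) every $T\in\mathcal T$ is projective and self-dual, and hence also injective.

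\begin{lemma}\label{sumP}
If $T\in\mathcal T$, then $\pr_\lambda T$ is a direct sum of copies of $P$.
\end{lemma}

\begin{proof}
As $\pr_\lambda T$ is projective, it suffices to show that each of its simple quotients $L(x)$ has $x=w_0\lambda$. By self-duality $L(x)$ embeds in $T$, which is free over the domain $U\n^-$. Hence $M(x)\to L(x)$ is injective, and $M(x)$ is simple. By (b), $\langle x,\check\alpha\rangle\le0$ for all simple $\alpha$. Since $x\in W\lambda$, this means $x=w_0\lambda$.
\end{proof}

\begin{endo}
We have $P\simeq\theta^+M(0)$. The map $Z\to\End_\g P$ is surjective and induces a canonical algebra isomorphism
\[
\End_\g P\simeq C^{W_\lambda}.
\]
\end{endo}

\begin{proof}
By Theorem \ref{main} the endomorphism algebra of $\theta^+M(0)$ is local, so this module is indecomposable. By Lemma \ref{sumP} it is $P$. The rest is Theorem \ref{main}.
\end{proof}

In particular, $P$ is the module denoted $P_\lambda$ in \cite[(4.2)]{BG}. We obtain an exact functor $\V=\Hom_\g(P,-)$ from $\OO_\lambda$ to $C^{W_\lambda}$-modules.

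\begin{lemma}\label{pres}
Every injective object of $\OO_\lambda$ is a direct summand of a module $I'$ which admits an exact sequence $P^{\oplus b}\to P^{\oplus a}\to I'\to0$.
\end{lemma}

\begin{proof}
We first embed each Verma module $M(x)$, with $x$ integral, in a member of $\mathcal T$. Let $F$ be simple with extreme weight $x$. By (a), $\pr_0(F^*\otimes M(x))=M(0)$. Adjunction gives a nonzero map $M(x)\to F\otimes M(0)$. It is injective, since both modules are free over the domain $U\n^-$ and the first has rank one. As the members of $\mathcal T$ are injective, it follows by induction on the length of the flag that every module with an integral Verma flag embeds in a member of $\mathcal T$.

Now let $\nu$ be dominant and let $F_\nu$ be simple with highest weight $\nu$. By (a), $M(\nu)$ is a submodule of $F_\nu\otimes M(0)$, and the quotient has a Verma flag. Embedding this quotient, we get an exact sequence
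\begin{equation}
0\to Q'\to T^0\to T^1,\qquad T^0,T^1\in\mathcal T,\tag{3.3.1}
\end{equation}
for $Q'=M(\nu)$. Tensoring and adding, we get one for every finite direct sum $Q'$ of modules $F\otimes M(\nu)$ with $\nu$ dominant.

These modules $Q'$ are projective. Each integral $L(x)$ is a quotient of one of them: take $\nu$ and $\nu-x$ dominant, and $F$ simple with lowest weight $x-\nu$. So if $I\in\OO_\lambda$ is injective, the projective module $\DD I$ is a direct summand of some $Q'$. Apply $\DD$ and $\pr_\lambda$ to (3.3.1), and use Lemma \ref{sumP}.
\end{proof}

\begin{struc}
Let $M,I,Q\in\OO_\lambda$, with $I$ injective and $Q$ projective. Then the natural maps
\[
\Hom_\g(I,M)\to\Hom_{C^{W_\lambda}}(\V I,\V M),\qquad
\Hom_\g(M,Q)\to\Hom_{C^{W_\lambda}}(\V M,\V Q)
\]
are isomorphisms.
\end{struc}

\begin{proof}
Regard the first map as a morphism of functors of $I\in\OO_\lambda$. Both functors are additive and take cokernels to kernels. The map is bijective for $I=P$, because $\V P=\End_\g P=C^{W_\lambda}$. By Lemma \ref{pres} it is bijective for every injective $I$.

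The space $\V M=\Hom_\g(M(0),\theta^-M)$ is the weight space of $\theta^-M$ of weight $-\rho$. So (c) gives a natural isomorphism $\V\DD M\simeq(\V M)^*$. It respects the action of $Z$, and hence that of its quotient $C^{W_\lambda}$. The second map is thereby identified with the first map for the pair $\DD Q$, $\DD M$.
\end{proof}

\section{Translation functors on arbitrary modules}

We return to arbitrary dominant $\lambda,\mu$ with $W_\lambda\subset W_\mu$. Let $\widehat S$ be the completion of $S$ at $0$, and put
\[
A=\widehat S^{\,W_\lambda}\supset B=\widehat S^{\,W_\mu}.
\]
The Taylor expansion $z\mapsto z(\lambda+x)$ identifies $A$ with the completion of $Z$ at $\lambda$, so $A$ acts on every object of $\Mod_\lambda$. In the same way $B$ acts on every object of $\Mod_\mu$. We call these the \emph{central} actions. By (d), $A$ has a $B$-basis $a_1,\dots,a_n$ lifting a basis of $C^{W_\lambda}$. Put $\m=\{z\in Z\mid z(\mu)=0\}$.

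We need two known lemmas. The first is \cite[Theorem 8]{S}, and the second is a special case of results of \cite{BeGe}. We include proofs, the first of which starts from an idea of \cite{Ko1} and \cite{BeGe}. Both use Harish-Chandra's theorem that an element of $U$ which kills all finite-dimensional modules is zero \cite[2.5.7]{Di}.

\begin{lemma}\label{linear}
The functors $\theta^\pm$ are $B$-linear: they take the central action of $b\in B$ to the central action of $b$.
\end{lemma}

\begin{proof}
Let $Z\otimes Z$ act on $E\otimes N$, the first factor on the tensor product and the second on $N$. Define
\[
r:Z\otimes Z\to S^d,\qquad z\otimes z'\mapsto\bigl(z(x+\nu_i)\,z'(x)\bigr)_i .
\]
An element of $\Ker r$ acts by a matrix in $\End E\otimes U$. It kills $E\otimes L(x)$ whenever $L(x)$ is finite-dimensional, since this module is a direct sum of modules $L(x+\nu_i)$. So the matrix is zero, and $\Ker r$ kills $E\otimes N$ for every $N$.

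The $Z\otimes Z$-module $S^d$ is finitely generated. Complete $r$ at the point $(\lambda,\mu)$. The source becomes $A\widehat\otimes B$. The target becomes a product of completions of $S$, one for each pair $(i,\mu')$ with $\mu'\in W\mu$ and $\mu'+\nu_i\in W\lambda$. By Lemma \ref{weights}, $(\mu'+\nu_i,\mu')=(w\lambda,w\mu)$ for some $w$. In the local coordinate $y$ given by $x=w(\mu+y)$, the corresponding component of the completed map $\widehat r$ is the multiplication $A\widehat\otimes B\to\widehat S$.

So $b\otimes1-1\otimes b\in\Ker\widehat r$. Since completion is exact, this ideal is generated by $\Ker r$, and it therefore kills $\theta^+N$ for $N\in\Mod_\mu$. For $\theta^-$, replace $E$ by $E^*$ and exchange $\lambda$ and $\mu$.
\end{proof}

\begin{lemma}\label{vanish}
Let $K$ be a direct summand of the functor $F\otimes-$ on $\Mod_\mu$. If $KM(w\mu)=0$ for all $w\in W$, then $K=0$.
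\end{lemma}

\begin{proof}
Let $\MM=U/U\n\simeq U\n^-\otimes U\h$, with generator $v$. The center acts on it through right multiplication by $U\h$, and $U\h$ is finite over $Z$. Consider the invariants of the adjoint actions,
\[
H=(\End F\otimes U)^\g,\qquad H'=(\End F\otimes\MM)^\h .
\]
Then $H'$ is a finitely generated $Z$-module and a direct summand of $\End F\otimes\MM$.

The map $H\to H'$, $u\mapsto uv$, is injective. Indeed, the entries of $u$ span an $\operatorname{ad}\g$-stable subspace of $U$. If they kill $v$, then they kill $\MM$, hence all finite-dimensional modules, and so they vanish. By the Artin--Rees lemma, $H\cap\m^kH'\subset\m H$ for some $k\ge1$.

The projector onto $K$, evaluated on $U/\m^kU$, commutes with right multiplications. It is therefore a $\g$-invariant element of $\End F\otimes U/\m^kU$, and by complete reducibility it lifts to some $u\in H$. By naturality, $u$ is the projector of $F\otimes N$ onto $KN$ whenever $\m^kN=0$.

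The module $\MM/\m^k\MM$ has a finite flag with factors $M(w\mu)$, so the exact functor $K$ kills it. Hence $uv\in\m^kH'$, and $u\in\m H$. Thus $KN=0$ whenever $\m N=0$, and $K=0$ by exactness.
\end{proof}

Let $\eta:\mathrm{Id}\to\theta^-\theta^+$ and $\varepsilon:\theta^-\theta^+\to\mathrm{Id}$ be the adjunction morphisms. Let $A$ act on $\theta^-\theta^+N$ through its central action on $\theta^+N$. By Lemma \ref{linear} there are natural $A$-linear maps
\[
A\otimes_BN\xrightarrow{\ \varphi\ }\theta^-\theta^+N\xrightarrow{\ \psi\ }\Hom_B(A,N),
\]
given by $\varphi(a\otimes m)=a\,\eta(m)$ and $\psi(y)(a)=\varepsilon(ay)$. The assertion about $\varphi$ in the next theorem is \cite[Proposition 3.5]{BG}.

\begin{theorem}\label{wall}
For every $N\in\Mod_\mu$, the maps $\varphi$ and $\psi$ are isomorphisms.
\end{theorem}

\begin{proof}
The composite $\psi\varphi$ is given by the matrix $(\varepsilon\,a_ia_j\,\eta)$ of natural endomorphisms of $N$. By complete reducibility the center of $U/\m U$ is $Z/\m=\C$. So, on modules killed by $\m$, this is a matrix of scalars which does not depend on $N$.

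Take $N=M(\mu)$. By Theorem \ref{main} and adjunction, the $a_j\eta$ form a basis of $\Hom_\g(N,\theta^-\theta^+N)$, and the $\varepsilon a_i$ form a basis of $\Hom_\g(\theta^-\theta^+N,N)$. By (1.2), composition pairs these two spaces perfectly, so the matrix is invertible. Since all three functors are exact, $\psi\varphi$ is an isomorphism for every $N\in\Mod_\mu$.

Thus $\theta^-\theta^+\simeq\mathrm{Id}^{\oplus n}\oplus K$, where $K=\Ker\psi$ is a direct summand of $E^*\otimes E\otimes-$. By (1.2), $K$ kills every $M(w\mu)$. Lemma \ref{vanish} gives $K=0$.
\end{proof}

Following \cite{BG}, put $\widetilde U=U\otimes_ZS$. Let $\Mod_\lambda(\widetilde U)$ be the category of finitely generated $\widetilde U$-modules killed by a power of the maximal ideal of $S$ at $\lambda$. By Taylor expansion at $\lambda$, such a module is the same as an object of $\Mod_\lambda$ with a commuting action of $\widehat S$ that extends the central action of $A$. The same holds for $\mu$ and $B$.

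We let $\widehat S$ act on translated modules by functoriality. By Lemma \ref{linear}, $\theta^-$ then becomes an exact functor
\[
\widetilde\theta^-:\Mod_\lambda(\widetilde U)\to\Mod_\mu(\widetilde U).
\]
For $N\in\Mod_\mu(\widetilde U)$, the module $\theta^+N$ carries two actions of $A$, the central one and the one through $\widehat S$. Let $\widetilde\theta^+_\ell N$ be its largest quotient, and $\widetilde\theta^+_rN$ its largest submodule, on which the two agree. Restricting the adjunctions between $\theta^+$ and $\theta^-$ to $\widehat S$-linear maps shows that $\widetilde\theta^+_\ell$ and $\widetilde\theta^+_r$ are the left and right adjoints of $\widetilde\theta^-$.

\begin{corollary}
The adjunction morphisms $\mathrm{Id}\to\widetilde\theta^-\widetilde\theta^+_\ell$ and $\widetilde\theta^-\widetilde\theta^+_r\to\mathrm{Id}$ are isomorphisms, and $\widetilde\theta^-$ induces an equivalence
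\[
\Mod_\lambda(\widetilde U)/\Ker\widetilde\theta^-\;\simeq\;\Mod_\mu(\widetilde U).
\]
\end{corollary}

\begin{proof}
Since $\theta^-$ is exact, Theorem \ref{wall} identifies $\widetilde\theta^-\widetilde\theta^+_\ell N$ with the quotient $A\otimes_AN$ of $A\otimes_BN$. It identifies $\widetilde\theta^-\widetilde\theta^+_rN$ with the submodule $\Hom_A(A,N)$ of $\Hom_B(A,N)$. The adjunction morphisms become $m\mapsto1\otimes m$ and evaluation at $1$, which are bijective.

In particular $\widetilde\theta^+_r$ is fully faithful. An exact functor between abelian categories with a fully faithful right adjoint induces an equivalence from the quotient by its kernel \cite[III.2, Proposition 5]{Ga}.
\end{proof}

\end{document}
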